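\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathsf F}
\newcommand{\GG}{\mathsf G}
\newcommand{\KK}{\mathsf K}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf\boldmath #1}}

\title{A short proof that $d$-collapsibility is\\ NP-complete for $d \geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tancer showed that $d$-collapsible simplicial complexes can be recognized in
polynomial time for $d=2$, and that recognizing them is NP-complete for
$d\geq4$. We give a short, purely combinatorial proof of this theorem. The
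proof also yields NP-completeness for $d=3$, the case that he left open.

The reduction is built from one gadget on six vertices and from rings of
tetrahedra. Unwanted collapses are ruled out by the pigeonhole principle, so no
complexes of dunce hat type have to be constructed.
\end{abstract}

\section{Introduction}

We revisit the problem of deciding whether a simplicial
complex\footnote{Complexes are finite and abstract, and the empty set counts as
a face. We write $|\KK|$ for the number of faces of $\KK$, $\sigma+v$ for
$\sigma\cup\{v\}$, $\sigma-v$ for $\sigma\setminus\{v\}$, and $uvw$ for
$\{u,v,w\}$.} is $d$-collapsible in the sense of Wegner~\cite{Weg75}. Our aim
is a proof of Tancer's theorem on this problem~\cite{Tan10} that can be checked
in one sitting. Apart from the NP-hardness of 3-SAT, everything we use is
proved below.

\subsection{Main results}

\heading{$d$-collapsible complexes.}
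A face $\sigma$ of a complex is \emph{free} if exactly one maximal face
contains it. That face, which may be $\sigma$ itself, is denoted by
$\tau(\sigma)$. We will often use the following test.
\begin{equation}
\text{A face lying in two faces whose union is not a face is not free.}
\tag{$*$}
\end{equation}
If $\sigma$ is free and has at most $d$ vertices, the \emph{elementary
$d$-collapse} of $\sigma$ deletes all faces containing $\sigma$. A
\emph{$d$-collapsing} is a sequence of such steps that deletes every face, and
a complex that has one is \emph{$d$-collapsible}.

\heading{The recognition problem.}
For fixed $d$, the problem $d$-COLLAPSIBILITY asks whether a complex, given by
the list of all its faces, is $d$-collapsible.

\begin{theorem}
\label{ThmMain}
\leavevmode
\begin{itemize}
\item[\emph{(i)}] There is a polynomial time algorithm for $2$-COLLAPSIBILITY.
\item[\emph{(ii)}] For every $d\geq3$, $d$-COLLAPSIBILITY is NP-complete, even
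for complexes of dimension $d+1$.
\end{itemize}
\end{theorem}

Part (i), and NP-completeness for $d\geq4$, form the main theorem
of~\cite{Tan10}. The case $d=3$ is stated as open in~\cite{Tan13}, and the
recent survey~\cite{PP26} still quotes hardness only for $d\geq4$. We know of
no earlier solution.

\subsection{Motivation and background}

\heading{Convex sets.}
Wegner~\cite{Weg75} proved that the nerve of a finite family of convex sets in
$\mathbb R^d$ is $d$-collapsible. Many Helly-type theorems use nothing else
about convexity; see~\cite{Tan13,PP26}.

\heading{The earlier proof.}
The reduction in~\cite{Tan10} rests on a \emph{connecting gadget}, a
$d$-dimensional complex with only one admissible first collapse. It is obtained
by subdividing a crosspolytope, identifying facets, and subdividing again to
create faces that are far apart. Several lemmas then control how it collapses
after gluing. Its copies link gadgets for variables, for clauses and for
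merging, and one more copy blocks all faces that should not be touched.

Our proof has no connecting gadget and no merging. We simply declare some faces
to be \emph{locked}, and we justify this by gluing many copies of the whole
complex along them. If there are more copies than locked faces, some copy must
be collapsed without their help. After this, a single gadget in the fixed
dimension four suffices. The price is efficiency: the reduction is polynomial,
but of much higher degree than Tancer's.

\heading{Sources of the ideas.}
From~\cite{Tan10} we keep the general plan, namely two mutually exclusive
collapses for a truth value and a clean-up once all clauses are satisfied.
Lemma~\ref{LemMoves} is a variant of Lemma~5.2 there. Our proof of part (i) is
a condensed form of Tancer's exchange argument, and we claim no new idea for it.

The passage from $d$ to $d+1$ (Lemma~\ref{LemLift}) is the construction and
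counting argument of Paolini~\cite{Pao18}, who used them for collapsibility in
Whitehead's sense. Bauer and Rathod~\cite{BR19} apply the pigeonhole principle
to a wedge of many copies of a complex in their work on Morse matchings. The
locking construction of Section~\ref{SecLock} is in the spirit of these two
arguments. That construction, and the reduction of Section~\ref{SecNP} with its
gadget, are what we believe to be new.

\heading{Technical issues.}
It is convenient to replace collapses by a slightly more rigid operation. With
$d$ fixed, call a face \emph{large} if it has more than $d$ vertices. A face
$\sigma$ is \emph{playable} if it has exactly $d$ vertices and is free but not
maximal. \emph{Playing} $\sigma$, also called a \emph{move}, deletes the faces
that properly contain $\sigma$ and keeps $\sigma$. The result of this move in
$\KK$ is denoted by $\KK_\sigma$. A move deletes only large faces, all inside
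$\tau(\sigma)$, and no face can be played twice.

A sequence of moves is \emph{winning} if it deletes all large faces.
\emph{A complex is $d$-collapsible if and only if it has a winning sequence.}
We use this throughout. Its routine proof (Lemma~\ref{LemMoves}) is postponed
to Section~\ref{SecTech}, together with the passage from $d$ to $d+1$.

\section{2-collapsibility}

In this section $d=2$. Call a playable edge $e$ of $\KK$ \emph{good} if $\KK_e$
is $2$-collapsible, and \emph{bad} otherwise.

\begin{proposition}
\label{ProGreedy}
A $2$-collapsible complex has no bad edge.
\end{proposition}

Theorem~\ref{ThmMain}(i) follows: make arbitrary moves as long as possible, and
accept if no large face is left.

For the proof, let $\KK$ be a counterexample with the fewest faces. Below, the
words good and bad and the symbol $\tau(\cdot)$ refer to $\KK$ unless we say
otherwise.

\begin{claim}
\label{ClaGoodBad}
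If $g$ is good and $f$ is bad, then $\tau(g)=\tau(f)$ and $g\cap f=\emptyset$.
\end{claim}

\begin{proof}
Suppose not. Let $\LL$ be $\KK$ without the faces that properly contain $f$ or
$g$. If $\tau(f)\neq\tau(g)$, then no face contains both edges, so $f$ is still
playable in $\KK_g$. If $\tau(f)=\tau(g)$, $f=uv$ and $g=vw$, then the faces of
$\KK_g$ containing $f$ are those between $f$ and $\tau(f)-w$, so $f$ is
playable or maximal in $\KK_g$. In both cases $\LL$ arises from $\KK_g$ by at
most one move. Symmetrically, it arises from $\KK_f$ by at most one move.

By the minimality of $\KK$, the $2$-collapsible complex $\KK_g$ has no bad
edge. Hence $\LL$ is $2$-collapsible, and then so is $\KK_f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ProGreedy}]
Fix a bad edge $f$ and a winning sequence for $\KK$. The first edge $g=xy$ of
the sequence is good. Let $\KK'$ be the complex reached after the longest
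initial segment consisting of good edges. Every face of $\KK\setminus\KK'$
contains a good edge. So Claim~\ref{ClaGoodBad} gives:
\begin{itemize}
\item[(a)] every face of $\KK\setminus\KK'$ lies in $\tau(f)$;
\item[(b)] a face of $\KK$ belongs to $\KK'$ if each of its edges meets a bad
edge or is otherwise known not to be good.
\end{itemize}
By (b), the triangle $f+x\subseteq\tau(f)$ belongs to $\KK'$. Hence the
sequence continues with an edge $e$ that is playable in $\KK'$ and not good.

We show that $e$ is playable in $\KK$. If $e\not\subseteq\tau(f)$, this is
immediate from (a). If $e\subseteq\tau(f)$, then $e\cup f\in\KK'$ by (b), since
all edges of $e\cup f$ other than $e$ meet $f$. The maximal face of $\KK'$
containing $e$ therefore contains $f$, and so it lies in $\tau(f)$. Together
with (a), this shows that all faces of $\KK$ containing $e$ lie in $\tau(f)$,
as required.

Thus $e$ is bad. By Claim~\ref{ClaGoodBad}, $e$ and $g$ are disjoint edges of
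one face. By (b), the triangles $e+x$ and $e+y$ belong to $\KK'$, but their
union was deleted when $g$ was played. By $(*)$, $e$ is not free in $\KK'$, a
contradiction.
\end{proof}

\section{Complexes with locked triangles}
\label{SecLock}

In this section and in the construction of the next one, $d=3$. Fix a finite
set of colors. Suppose that the vertices of $\KK$ are colored so that adjacent
vertices get different colors, and let $\Lambda$ be a family of three-element
sets of colors. A triangle is \emph{locked} if its set of colors belongs to
$\Lambda$, and \emph{open} otherwise.

\begin{lemma}[Locking]
\label{LemLock}
From $\KK$, the coloring and $\Lambda$ one can construct in polynomial time a
complex $\widehat\KK$ of the same dimension that is $3$-collapsible if and only
if $\KK$ has a winning sequence of open triangles.
\end{lemma}

\begin{proof}
Let $N=|\KK|+1$ and $I=\{1,\dots,N\}^\Lambda$. The size of $I$ is polynomial,
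because $|\Lambda|$ is bounded by a constant. For $i\in I$ and a vertex $v$ put
$$
v^i=\bigl(v,\ (i_\lambda : \lambda\in\Lambda
\text{ does not contain the color of } v)\bigr).
$$
The sets $\sigma^i=\{v^i: v\in\sigma\}$, for $\sigma\in\KK$, form a copy
$\KK^i$ of $\KK$. We define $\widehat\KK=\bigcup_{i\in I}\KK^i$.

We have $\sigma^i=\eta^j$ if and only if $\sigma=\eta$ and
$i_\lambda=j_\lambda$ for every $\lambda\in\Lambda$ that misses some color of
$\sigma$. This has two consequences.
\begin{itemize}
\item A large face or an open triangle of one copy belongs to no other copy.
\item A locked triangle of $\KK$ gives exactly $N^{|\Lambda|-1}$ triangles of
$\widehat\KK$. So $\widehat\KK$ has fewer than $N^{|\Lambda|}=|I|$ locked
triangles.
\end{itemize}

If $\KK$ has a winning sequence of open triangles, play it in each copy in
turn. By the first consequence, the copies do not interfere, and we obtain a
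winning sequence for $\widehat\KK$.

Conversely, take a winning sequence for $\widehat\KK$. Assign each move, at a
triangle $\sigma$ say, to the unique copy containing the large face
$\tau(\sigma)$ at that moment. All faces then containing $\sigma$ belong to
this copy. Those that the move deletes are large, so they belong to no other
copy. Hence the moves assigned to a copy form a winning sequence for that copy.
No triangle is played twice, so fewer than $|I|$ moves are made at locked
triangles. Some copy is assigned none of them.
\end{proof}

\section{NP-completeness}
\label{SecNP}

We now prove Theorem~\ref{ThmMain}(ii). A $d$-collapsing of $\KK$ has at most
$|\KK|$ steps, each easy to verify, so the problem is in NP. By
Lemma~\ref{LemLift}, it is enough to prove NP-hardness for $d=3$ and complexes
of dimension $4$. We reduce from 3-SAT~\cite{Coo71}. Given a formula $\Phi$, we
build a $4$-dimensional complex $\FF$, colored with twelve colors, that has a
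winning sequence of open triangles if and only if $\Phi$ is satisfiable.
Lemma~\ref{LemLock} then finishes the proof.

\subsection{Sketch of the reduction}

We arrange the occurrences of literals around a cycle so that complementary
literals are neighbors, and we give each occurrence a triangle. Between every
two neighbors we put a gadget. It covers both of their triangles and can
uncover either one, but not both. Each clause is a ring of tetrahedra, which
can be removed once the triangle of one of its literals is uncovered. Finally,
each gadget has a \emph{reset} triangle, through which its remains are cleared
away. All rings pass through all reset triangles, so this clean-up has to wait
for the last clause.

\subsection{The choice gadget}

The gadget $\GG$ has vertices $a,b,1,2,3,4$ and two maximal faces, $a1234$ and
$b1234$. Its open triangles are
$$
a12,\ a34,\ b12,\ b34,\qquad 123,\ 124,\ 134,\ 234,\qquad b23.
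$$
The four in the middle are the \emph{base} triangles, and $b23$ is the
\emph{reset} triangle.

\begin{lemma}
\label{LemGadget}
Let $\GG$ be a subcomplex of a complex in which every face containing $a12$,
$a34$ or a base triangle belongs to $\GG$.
\begin{itemize}
\item[\emph{(i)}] One can play $a12$, $123$, $124$ in this order, and then no
large face of $\GG$ contains $b12$. Once $b23$ lies in no large face outside
$\GG$, one can delete the remaining large faces of $\GG$ by playing $b23$,
$234$, $a34$, $134$. The same holds after exchanging $1\leftrightarrow4$ and
$2\leftrightarrow3$.
\item[\emph{(ii)}] After any sequence of moves at open triangles other than
$b23$, either both $b123$ and $b124$ are present, or both $b134$ and $b234$ are
present.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first three moves have maximal faces $a1234$, $b1234$ and $b124$,
respectively. The large faces of $\GG$ that they leave are
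\begin{equation}
\label{EqFour}
b234,\quad a234,\quad a134,\quad b134.
\end{equation}
The last four moves delete these in the order listed.

(ii) Only moves at the first eight open triangles of $\GG$ can delete faces of
$\GG$. Consider the time before any base triangle is played, and let
$u\in\{a,b\}$. At most one of $u12$ and $u34$ is played during this time.
Indeed, if $u12$ comes first, then $u1234$ is gone while $u134$ and $u234$
stay, so $u34$ is not free by $(*)$. The other order is symmetric. With $u=b$,
this proves (ii) if no base triangle is ever played.

Otherwise we may assume that the first base triangle played is $123$, since the
eight triangles and the conclusion are invariant under the permutations
$(1\,2)$, $(3\,4)$ and $(1\,3)(2\,4)$. Neither $a34$ nor $b34$ was played
earlier. For if $u34$ was, then $123$ lies in the faces $u123$ and $1234$,
whose union is gone, contrary to $(*)$.

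So just after the move at $123$, the four tetrahedra (\ref{EqFour}) are
present, while $a1234$ and $b1234$ are not. Each of $a34$, $b34$, $134$, $234$
lies in two of these tetrahedra whose union is not a face. The triangles $a12$,
$b12$, $123$, $124$ lie in none of them. By $(*)$, no later move can be the
first to delete one of the four.
\end{proof}

\subsection{The reduction}

\heading{The formula.}
We start with a standard transformation of $\Phi$; see
Tovey~\cite{Tov84}. If a variable $x$ has $k$ occurrences, replace them by new
variables $x_1,\dots,x_k$, and add the clauses $\neg x_\ell\vee x_{\ell+1}$
with indices modulo $k$. This preserves satisfiability. Now every variable
occurs exactly three times, and with both signs.

Let $n$ be four times the number of variables, and give each variable its own
block of four consecutive positions in $\ZZ_n$. Put its two occurrences of
equal sign in the first and third position, put the remaining occurrence in the
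second, and leave the fourth empty. Two occurrences are then consecutive if and
only if they are complementary. The clauses become disjoint sets
$C_1,\dots,C_m\subseteq\ZZ_n$. Thus \emph{$\Phi$ is satisfiable if and only if
one can select an element of each $C_j$ so that no two selected elements are
consecutive.}

\heading{The complex $\FF$.}
Let $Z$ be a cycle with vertices $v_1,\dots,v_{2n}$, indexed modulo $2n$. Its
edges are $e_i=v_{2i-1}v_{2i}$ and $r_i=v_{2i}v_{2i+1}$ for $i\in\ZZ_n$. Take
further vertices $b$, $a_i$, $s_i$ for $i\in\ZZ_n$, and $c_1,\dots,c_m$. The
complex $\FF$ is the union of the following pieces.
\begin{itemize}
\item For each $i\in\ZZ_n$, a copy $\GG_i$ of the gadget with
$$(a,b,1,2,3,4)=(a_i,b,v_{2i-1},v_{2i},v_{2i+1},v_{2i+2}).$$
In $\GG_i$ we have $12=e_i$, $23=r_i$ and $34=e_{i+1}$.
\item For each clause $C_j$, a \emph{ring} $\RR_j$. Let $Z_j$ be the cycle
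obtained from $Z$ by subdividing $e_i$ with the vertex $s_i$ for every
$i\notin C_j$. The maximal faces of $\RR_j$ are the tetrahedra $f+b+c_j$, where
$f$ is an edge of $Z_j$. Consecutive tetrahedra share a triangle $ubc_j$ with
$u$ a vertex of $Z_j$. We call it a \emph{door}.
\end{itemize}
Clearly $\FF$ has dimension $4$ and $O(nm)$ faces. The tetrahedra of the rings
are maximal faces of $\FF$.

Color $v_k$ by $k$ modulo $8$, which makes sense since $8$ divides $2n$. Color
every other vertex by its letter $a$, $b$, $c$ or $s$. If $v_k$ and $v_\ell$
are adjacent in $\FF$, their distance in $Z$ is at most $3$. It follows that
adjacent vertices have different colors, and that each color pattern in the
table describes exactly the triangles listed next to it. These triangles are
open, and all others are locked.

\begin{center}
\small
\begin{tabular}{lll}
colors & open triangles & large faces containing them\\
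\hline
three numbers & base triangles of $\GG_i$ & only in $\GG_i$\\
$a,\,2k-1,\,2k$ & $e_i+a_i$, $e_{i+1}+a_i$ & only in $\GG_i$\\
$b,\,2k-1,\,2k$ & $e_i+b$ & in $\GG_{i-1}$ and $\GG_i$; also $e_i+b+c_j$ if
$i\in C_j$\\
$b,\,2k,\,2k+1$ & reset triangles $r_i+b$ & in $\GG_i$; also $r_i+b+c_j$ for
every $j$\\
$b,\,c,$ any & doors of $\RR_j$ & exactly two tetrahedra of $\RR_j$\\
\end{tabular}
\end{center}

In particular, the open triangles of $\GG_i$ are the nine prescribed ones, and
Lemma~\ref{LemGadget} applies to every $\GG_i$.

\heading{Satisfiable formulae give a winning sequence.}
Select an element of each $C_j$, no two of them consecutive. In each $\GG_i$
make the first three moves of Lemma~\ref{LemGadget}(i), so as to uncover
$e_i+b$ if $i$ is selected and $e_{i+1}+b$ otherwise.

Let $i$ be the element selected from $C_j$. As $i-1$ is not selected, both
$\GG_{i-1}$ and $\GG_i$ have uncovered $e_i+b$. The only large face still
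containing this triangle is $e_i+b+c_j$. Play $e_i+b$, and then go around
$\RR_j$, deleting one tetrahedron after another through the doors.

When this has been done for every $j$, no reset triangle lies in a large face
outside its gadget. The last four moves of Lemma~\ref{LemGadget}(i), made in
every gadget, complete a winning sequence of open triangles.

\heading{A winning sequence gives a satisfying assignment.}
Take a winning sequence of open triangles, and consider its longest initial
segment without a reset triangle. By Lemma~\ref{LemGadget}(ii), at the end of
this segment every $\GG_i$ still has a tetrahedron containing $r_i+b$, namely
its copy of $b123$ or $b234$. So the sequence is not over, and its next move is
at some $r_i+b$. This triangle is then free and lies in a tetrahedron of
$\GG_i$, so none of the maximal faces $r_i+b+c_j$ is left. Hence every ring has
lost a tetrahedron during the segment.

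Consider the first move that deletes a tetrahedron of $\RR_j$. It is not at a
reset triangle, and by $(*)$ it is not at a door. So it is at $e_i+b$ for some
$i\in C_j$, and we select this $i$. At that moment $e_i+b$ is free and lies in
the maximal face $e_i+b+c_j$. Therefore all tetrahedra of $\GG_{i-1}$ and
$\GG_i$ containing $e_i+b$ are already gone.

If both $i$ and $i+1$ were selected, then $\GG_i$ would have lost all of
$b123$, $b124$, $b134$, $b234$ during the segment, contrary to
Lemma~\ref{LemGadget}(ii). So no two selected elements are consecutive, and
$\Phi$ is satisfiable. This proves Theorem~\ref{ThmMain}(ii). \qed

\section{Technical properties of $d$-collapsing}
\label{SecTech}

It remains to prove the two general facts that we postponed. Here $d\geq1$ is
arbitrary.

\subsection{Moves and collapses}

\begin{lemma}
\label{LemMoves}
A complex is $d$-collapsible if and only if it has a winning sequence of moves.
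\end{lemma}

\begin{proof}
Whether a set of $d$ vertices is playable depends only on the large faces.
Playing it and collapsing it have the same effect on them.

Given a winning sequence, collapse its faces instead of playing them. No large
face is left, and we finish by collapsing maximal faces one at a time.

Conversely, consider an elementary $d$-collapse of a face $\sigma$ that is
neither maximal nor playable. Then $|\sigma|<d$, and we can pick
$v\in\tau(\sigma)\setminus\sigma$. The step splits into the collapse of
$\sigma+v$, with maximal face $\tau(\sigma)$, followed by the collapse of
$\sigma$, with maximal face $\tau(\sigma)-v$. Splitting increases the number of
steps, which cannot exceed the number of faces. So there is a $d$-collapsing in
which every collapsed face is maximal or playable. Steps of the first kind
delete no large face. Omit them, and replace those of the second kind by moves.
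\end{proof}

\subsection{From $d$ to $d+1$}

The following construction is Paolini's~\cite{Pao18}. It takes polynomial time
and raises the dimension by one.

\begin{lemma}
\label{LemLift}
Let $P$ be a set of $|\KK|+1$ new vertices, and let
$$\KK'=\KK\cup\{\sigma+p:\sigma\in\KK,\ p\in P\}.$$
Then $\KK$ is $d$-collapsible if and only if $\KK'$ is $(d+1)$-collapsible.
\end{lemma}

\begin{proof}
In a subcomplex of $\KK'$, the \emph{link} of $p\in P$ consists of those
$\sigma\in\KK$ for which $\sigma+p$ is a face. In $\KK'$ itself it equals
$\KK$. A face $\sigma+p$ is free if and only if $\sigma$ is free in the link of
$p$. Collapsing $\sigma+p$ has the effect of collapsing $\sigma$ in this link,
and it deletes no face that avoids $p$.

If $\KK$ has a $d$-collapsing, carry it out in the link of each $p$ in turn,
and finally in $\KK$. This is a $(d+1)$-collapsing of $\KK'$.

Conversely, in a $(d+1)$-collapsing of $\KK'$ at most $|\KK|$ steps collapse a
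face of $\KK$. Each of them changes at most one link, since no face contains
two vertices of $P$. So for some $p\in P$ the link changes only through
collapses of faces $\sigma+p$. The corresponding faces $\sigma$ form a
$d$-collapsing of $\KK$.
\end{proof}

\end{document}
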